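# The Lawn Mowing Problem Is PSPACE-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Lawn Mowing Problem (LMP), a disk must sweep a given polygon along a closed tour of minimum length. The problem is NP-hard, and its optimal tours need not be expressible by radicals. Fekete, Krupke, Perk, Rieck, and Scheffer asked whether it is ∃ℝ-complete.

(1) We prove that the LMP is PSPACE-hard, even for simple rectilinear polygons, and even if an additive error of 1 is allowed. (2) Consequently, the LMP is ∃ℝ-hard, but it is not ∃ℝ-complete unless ∃ℝ = PSPACE. (3) The proof develops lower bounds for nearly parallel passes of the cutter that are accurate to exponential precision.

## 1 Introduction

A geometric optimization problem may be difficult because it has too many candidate solutions, or because these solutions involve unwieldy real numbers. NP-hardness and ∃ℝ-hardness capture these two effects. A third effect arises when a solution is far larger than the input, because it then has room to carry out a long computation.

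We show that this happens in the *Lawn Mowing Problem* (LMP), which asks for a shortest tour along which a circular cutter covers a polygon. Our lawns are combs of long rectangles, so they have no features along their length. Nevertheless, a shortest tour must develop a fine pattern of zigzags, and this pattern simulates a machine with polynomial space.

### 1.1 Related Work

Arkin, Fekete, and Mitchell [3] proved that the LMP is NP-hard and gave constant-factor approximations. They also observed that tours may need a pseudopolynomial number of vertices.

Fekete et al. [5] computed lower bounds from finite witness sets, and asked whether the LMP is ∃ℝ-complete (their Problem 1). In [6], the same authors showed that the problem is not solvable by radicals and raised the question again. The Art Gallery Problem [2] and convex covering [1] are known to be ∃ℝ-complete.

Canny [4] proved ∃ℝ ⊆ PSPACE. Two recent preprints [7, 8] place ∃ℝ in the counting hierarchy CH.

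Orlin [9] showed that periodic versions of many NP-complete problems are PSPACE-complete. Our reduction is in this spirit, but the tour has to create the period itself. We also use four classical tools: the digit encoding from hardness proofs for Subset Sum, Poincaré's formula [10], lower bounds by calibration, and Peierls-type charging of defects.

### 1.2 Our Results

- We prove that the LMP is PSPACE-hard for simple rectilinear polygons.
- We deduce that it is ∃ℝ-hard, and that it does not belong to ∃ℝ unless ∃ℝ = CH = PSPACE. Under the assumption ∃ℝ ≠ PSPACE, this answers the question of [5, 6] in the negative.
- We show that the hardness persists under an additive error of 1.

### 1.3 Definitions

The *cutter* is a disk of radius 1. A *Lawn Mowing tour* of a polygon $P$ is a closed curve $T$ that comes within distance 1 of every point of $P$. An instance of the LMP consists of $P$ and a bound $L$, given by rational numbers in binary. The question is whether $P$ has a Lawn Mowing tour of length at most $L$. The symbols $C$ and $O(\cdot)$ stand for absolute constants.

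## 2 Computational Hardness

**Theorem 1.** *Given a simple rectilinear polygon $P$ and a number $L$, it is PSPACE-hard to distinguish whether $P$ has a Lawn Mowing tour of length at most $L$ or none of length at most $L+1$.*

By [4, 7, 8], this gives the following.

**Corollary 2.** *The LMP is ∃ℝ-hard. If it belongs to ∃ℝ, then ∃ℝ = CH = PSPACE.*

The idea is to force $m$ horizontal passes of the cutter and to give them $m+1$ thin bands, spaced slightly more than 2 apart. A straight pass covers only one of its two neighboring bands, so the passes must zigzag. Read from left to right, the zigzags form a *walker* that moves from band to band.

We superimpose three such families of bands. Two of the walkers act as clocks. The third has to keep time with them, which it can do only by solving one Subset Sum instance after another. Each solution constrains the next one.

### 2.1 A Register Problem

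We reduce from the following problem: given a circuit that decides adjacency in a digraph $G$ on $\{0,1\}^q$, does $G$ have a directed cycle? To see that this is PSPACE-hard, take the configuration graph of a machine with a step counter, and add edges from the accepting configurations to the initial one. Put $M=2^q+10$.

Encode a vertex $v$ as $\hat v=(v,\mathbf 1-v,0,1)$. A *register* is a vector in $\{0,1\}^r$ that consists of three banks of $2q+2$ bits each. For $j\in\mathbb Z_3$ and an edge $v\to v'$, the *move* of type $j$ adds $\hat v'$ to bank $j+1$, adds $\mathbf 1-\hat v$ to bank $j$, and subtracts $\mathbf 1$ from bank $j-1$.

**Lemma 3.** *If $G$ has a cycle, there is a bi-infinite sequence of registers with $r/2$ ones each, in which consecutive registers differ by a move. Otherwise, every sequence of registers in which consecutive ones differ by a move has fewer than $M$ terms.*

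*Proof.* Given a cycle, use the types in increasing cyclic order. Before a move of type $j$, bank $j-1$ is full, bank $j$ holds $\hat v$, and bank $j+1$ is empty.

Conversely, consider the position in which all $\hat v$ are 0. There, type $j$ transfers a one from bank $j-1$ to bank $j$. Hence the types increase cyclically if this position holds a single one, and decrease cyclically if it holds two.

In both cases, each bank is taken from full to empty by every third move. The two moves in between add $\hat v'$ and $\mathbf 1-\hat v$ to it, so the head $v'$ of one is the tail $v$ of the other. Thus all moves except the first and the last form a walk in $G$ or in its reverse. ∎

Next we define *items*, each with a 0/1 vector of *digits*. Take a circuit with input $(j,v,v')$, an output gate that accepts edges, and, for each $i\le r$, two output gates whose values add up to $1$ plus coordinate $i$ of the move. Inputs count as gates, and $g$ is the number of gates. There are four kinds of items.

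- For every $i\le r$ there is an *upper* and a *lower* item, each with a one in register digit $i$.
- For every gate and every consistent assignment to its inputs and its output, there is a *middle* item. For the accepting gate we allow only the output 1. The item has a one in a digit for its gate. Every wire has a digit, to which its source contributes the value and its sink contributes one minus the value. The two output gates for $i$ contribute their values to register digit $i$.
- There are two *markers*, each with a one in a digit of its own.

Every item also has a one in a count digit. The *targets* are 3 for the register digits, $2r+g+2$ for the count digit, and 1 for all other digits. Let $J$ be the number of digits.

A multiset of middle items meets the gate and wire targets exactly if it describes an accepting evaluation. Its register digits then equal $\mathbf 1$ plus the corresponding move.

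### 2.2 Tours of Combs

Fix an even $m$, a bound $H\ge 1$, a small scale $b$, and a length $D$. For each *gap* $k=0,\dots,m$, fix some disjoint intervals in $[-H+1,H-1]$, called *bands*. The *comb* $P$ is the union of the following rectangles:

- the strips $[0,D]\times[-2i-1+b^2H,\,-2i+1-b^2H]$ for $i=1,\dots,m$;
- the rectangle $[0,D]\times(-2k-1+b^2I)$ for every band $I$ in gap $k$;
- a spine over $[-1,0]$ that joins them.

For the pass along strip $i$, we write the point $(bx,-2i+b^2y)$ as $(x,y)$. Since $\sqrt{1-a^2}\le 1-a^2/2$, this point covers the band point $(x',h)$ only if

$$y-h\ge \tfrac12(x-x')^2\ \text{ in gap } i-1,\qquad h-y\ge\tfrac12(x-x')^2\ \text{ in gap } i. \tag{1}$$

Let $\mathcal K_c=\{(\tau,\sigma):\sigma^2/2\le\tau\le c\}$. The *cost* of a curve is

$$E=\int\max_{(\tau,\sigma)\in\mathcal K_{100}}(\sigma\dot y-\tau\dot x).$$

For a graph with slopes at most 10, this is $\int y'^2/2\,dx$.

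**Lemma 4.** *Let $0<\gamma<1$ and $0\le\nu\le 6$. Put $\Lambda_0=\lceil Cm^2H/\gamma\rceil$ and $b=15^{-m}(\gamma/(CmH))^2$, and let $D$ be a multiple of $\Lambda_0$. Suppose that the comb has a tour of length at most $D(m+b^2(\nu+\gamma/2))$.*

*Then there are a number $\Lambda\ge\Lambda_0/(2b)$ and $m$ curves, called passes, with $-4/b\le x\le\Lambda+4/b$ and $|y|\le 1/(4b^2)$. They cover all bands over $[0,\Lambda]$ in the sense of (1), and their total cost is at most $(\nu+3\gamma/4)\Lambda$.*

*Proof.* We work in the original coordinates. Let $n(z)$ count how often the tour $T$ meets the unit circle about $z$. With $e_\psi=(\cos\psi,\sin\psi)$ and arclength $s$, the area formula gives

$$\int_A n=\iint 1_A(T(s)+e_\psi)\,|\langle T'(s),e_\psi\rangle|\,d\psi\,ds. \tag{2}$$

In particular, $\int n=4|T|$, which is Poincaré's formula. So some vertical slab of width $\Lambda_0$, say over $[0,\Lambda_0]$, has $\int n\le4\Lambda_0(m+b^2(\nu+\gamma/2))$.

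We have $n\ge2$ almost everywhere on $P$. Comparing with the area of the strips, we see that the integral of $n-2\cdot1_P$ over the slab is less than $\delta^2$, where $\delta=15^{-m}/1000$. At distance at least 2 from the sides of the slab, this has two consequences.

(i) All points of $T$ have height in $[-2m-3\delta,\,-2+3\delta]$. Otherwise $T$ covers a disk of radius $\delta$ outside $P$.

(ii) Two points of $T$ within distance less than $1-\delta$ of a point $z$ are joined by an arc that stays within $1+\delta$ of $z$. Otherwise $n\ge4$ on the disk of radius $\delta$ about $z$.

*Finding the passes.* Put $\delta_i=3\cdot15^{i-1}\delta$. We construct arcs $\Gamma_1,\dots,\Gamma_m$ inductively. The invariant is that over $[10i,\Lambda_0-10i]$, all points of $T$ outside $\Gamma_1,\dots,\Gamma_{i-1}$ have height at most $-2i+\delta_i$. For $i=1$ this is (i).

The lawn points at height $-2i+1-2\delta_i$ are out of reach of the earlier arcs. So each of them is covered by a point of $T$ with height in $[-2i-2\delta_i,-2i+\delta_i]$ and horizontal offset at most $\sqrt{6\delta_i}$. Choose such lawn points at spacing $\sqrt{\delta_i}$.

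Apply (ii) to consecutive covering points, with centers at the heights $-2i\pm(1-10\delta_i)$. Both centers yield the same arc, since $T$ has large diameter. These arcs join to an arc $\Gamma_i$ that crosses $[10i+2,\Lambda_0-10i-2]$ at heights $-2i\pm11\delta_i$.

Now take any subarc of $\Gamma_i$ that crosses an interval. Consider a point of $T$ over this interval, at distance at least 3 from its ends, with height within $2-15\delta_i$ of $-2i$. By (ii), an arc of diameter less than 3 joins it to the point of the subarc with the same abscissa. Hence it *lies on the subarc*. This proves the invariant for $i+1$.

Let $I=[10m+5,\Lambda_0-10m-5]$. Pass $i$ is a subarc of $\Gamma_i$, oriented from left to right, that crosses and stays over $I$ shrunk by 1 at both ends. By (i) and the previous paragraph, the bands over $I$ shrunk by 5 are covered by their adjacent passes. After scaling, this range is $[0,\Lambda]$.

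*Bounding the cost.* Apply (2) to the slab over $I$, and let $\xi$ be the abscissa of $T(s)$. Pairing $\psi$ with $-\psi$ shows that the inner integral is at least $\xi'f(\xi)$, where

$$f(\xi)=\int1_I(\xi+\cos\psi)\,|\cos\psi|\,d\psi.$$

On a pass, the inner integral and $f$ both equal 4. As $\int f=4|I|$, the arc $\Gamma_i$ contributes at least $4|I|+4e_i$, where $e_i$ is the length of pass $i$ minus its horizontal displacement. Using $n\ge2$ on the strips outside $I$, we get

$$\sum e_i\le b^2\big(\Lambda_0(\nu+\gamma/2)+30m^2H\big).$$

For $\lambda=1-50b^2$ and $(\tau,\sigma)\in\mathcal K_{100}$, the vector $(1-\lambda b^2\tau,\lambda b\sigma)$ has norm at most 1. Hence $e_i$ is at least $\lambda b^3$ times the cost of pass $i$, and the claim follows. ∎

## 3 Mowing Ladders

We now use the scaled coordinates and consider passes as in Lemma 4, with total cost $E$. Let $Q$ be a large constant integer. The constants in this section do not depend on $Q$.

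### 3.1 Cutting Passes into Pieces

A *ladder* has one band in every gap and one horizontal *midline* for every pass. Each band has a parameter $t\ge1$ and a *shift* $s$ on each of its two sides, with $t-1,|s|\le10/Q$. Put

$$\theta=2t\sqrt{t^2-t},\qquad p=\tfrac32t-t^2.$$

The band in gap $k$ has thickness $\theta$. Its center line lies $p+s$ below the midline of pass $k$ and $p+s$ above the midline of pass $k+1$, where $s$ is the shift on the respective side. We use three ladders, whose midlines are at least $10^6$ apart in every pass.

Fix a ladder. A pass is *high* if it is at least $1/4$ above its midline, and *low* if it is at least $1/4$ below. On each arc that leads from one state to the other, choose a point on the midline, called a *cut*. The cuts divide the pass into *pieces*, which face its upper and its lower band alternately. A pass that is never high or low counts as one high piece.

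Within a piece, measure $y$ from the midline towards the band it faces. Consider a line of this band at distance $h$ from the midline. The *half-chord* at height $y$ is $\chi=\sqrt{2\max(y-h,0)}$. The *interval* of the piece on this line is the convex hull of the intervals $[x-\chi,x+\chi]$, taken over its points with $y\ge1/4$. We extend it to $-\infty$ for the first piece of a pass and to $+\infty$ for the last one. By (1), the intervals cover each line over $[0,\Lambda]$.

A cut has two *ends*, one in each adjacent piece. The *overhang* $\alpha$ of an end is the signed amount by which the interval of its piece protrudes beyond the abscissa of the cut. The *footprint* of the cut runs from the left endpoint of the later interval to the right endpoint of the earlier one. Its signed length is the sum of the two overhangs.

The cuts of all three ladders together divide a pass into *spans*. A span between two cuts is *plain* if both belong to the same ladder, and *cross* otherwise. Its *width* $X$ and its *rise* are the differences of their abscissae and of their heights. Finally, the *steepness* of a curve is

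$$S=\int\max(|\dot y|/100-\dot x,\,0).$$

Without an argument, $S$ is the total over all passes.

### 3.2 A Bound from Prices

Give every end a *price* $K$. It is either put on one line of the band or split equally between its two edges, so a line $e$ at distance $h_e$ has a price $K_e$. Give every span a *force* $(\tau,\sigma)$ with $\tau\ge\sigma^2/2$, which is zero for the first and last span of a pass. We require $|K-2|,\tau,|\sigma|\le10^{-3}$.

For an end, let $\hat\sigma=\pm\sigma$ be the slope $\sigma$ of its span as seen from the cut, counted positive if it leads away from the midline. Define

$$F=\sqrt{2(K+\tau)}-\hat\sigma,\qquad \beta=\min_y\Big(Fy-\sum_eK_e\sqrt{2(y-h_e)}\Big). \tag{3}$$

The function $\beta$ is smooth with bounded derivatives. For a single line, $\beta=Fh-K^2/(2F)$, and the half-chord at the minimizer is $K/F$.

The *natural vertex* of the end is the point at the minimizing height that is reached from the cut with slope $\pm\sqrt{2(K+\tau)}$. Let $\alpha^\circ$ be its overhang, averaged over the priced lines. Differentiating (3) gives $\partial\beta/\partial K=-\alpha^\circ$.

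**Lemma 5.** *For all such prices and forces,*

$$E\ge10S+\sum_{\rm ends}\Big(\sum_eK_e\alpha_e+\beta\Big)+\sum_{\rm spans}(\sigma\cdot{\rm rise}-\tau X).$$

*Proof.* We have $\mathcal K_{10}+30(1,\pm1/100)\subset\mathcal K_{100}$. So $E\ge30S+\int(\sigma\dot y-\tau\dot x)$ for every field of forces from $\mathcal K_{10}$ along the passes. We construct such a field.

For each end and each priced line, select a *contact*, that is, a point attaining the overhang. If the span is not plain, select only among the points that come before distance $10^5$ from the midline is first reached, as seen from the cut.

This restriction underestimates the overhang by at most the steepness of the piece. Indeed, a later point at height $y$ has traveled vertically by at least $\max(y,10^5)-1/4$ since the first point at height $1/4$. Up to the steepness, it has advanced horizontally by a hundredth of this amount, which exceeds its half-chord. Every point lies in three pieces, so the total loss is at most $13S$.

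Let $w_e$ be the half-chords at the minimizer in (3), so that $\sum K_e/w_e=F$. Between the cut and contact $e$, add $K_e(1,\pm1/w_e)$ to the force of the span. The sign is the direction in which the pass crosses the midline at this cut. For $y\ge1/4$ we have $\chi\le(y-h_e)/w_e+w_e/2$. So the added vector contributes at least $K_e(\alpha_e+h_e/w_e-w_e/2)$. These terms add up to $\sum K_e\alpha_e+\beta$.

It remains to check that the field lies in $\mathcal K_{10}$. Adding all vectors of one end gives $(K+\tau,\pm\sqrt{2(K+\tau)})$. Adding one of two vectors gives a point close to $(1,\pm1)$. Vectors of both ends are active together only in a plain span, where their signs are opposite. The total then has a larger first coordinate than the two one-sided sums, and a second coordinate between theirs. ∎

### 3.3 Walkers

Two cuts of a ladder form a *hand-off* if the piece ending at the first and the piece beginning at the second face the same band. Its two ends are the ends in these pieces, and its *duration* $d$ is the horizontal distance between the cuts. It is a *passage* if the pieces belong to different passes, and a *turn* otherwise.

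We give both ends of a hand-off the same price. It is split between the edges for a passage, and put on the edge farther from the pass for a turn.

**Lemma 6.** *There are a constant $c_0>0$ and a set $B$, a union of intervals of length at least 1 that includes both endpoints of $[0,\Lambda]$, with the following properties.*

1. *Between two components of $B$, any two cuts of a ladder with consecutive abscissae form a hand-off of duration $1\pm10^{-3}$.*
2. *Along each pass, the cuts outside $B$ occur in the order of their abscissae.*
3. *For all prices on these hand-offs, and all forces on spans with both ends in these hand-offs,*

$$E\ge6\Lambda+c_0|B|+S+\sum_{\text{hand-offs}}\big((K-2)d+\beta+\beta'\big)+\sum_{\rm spans}(\sigma\cdot{\rm rise}-\tau X)-O(m/b). \tag{4}$$

*Proof.* Put $\eta=10^{-4}$, and let intervals refer to center lines. For a ladder, let $u(x)$ be the number of its intervals that contain $x$, minus $m+1$. Telescoping along each pass shows that $u(x)+1$ is the signed number of footprints containing $x$. Since $u\ge0$ on $[0,\Lambda]$, the overhangs of the ladder satisfy

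$$\sum\alpha\ge\Lambda+\int u^+-O(m/b). \tag{5}$$

Call a cut *deviant* if one of its overhangs differs from $1/2$ by more than $\eta$. We flag the following intervals:

- the margins $[-6/b,0]$ and $[\Lambda,\Lambda+6/b]$;
- each integer unit interval on which $\int u^+\ge\eta$ for some ladder;
- for each deviant cut, the convex hull of its abscissa and its footprint;
- for each span with $X<1/2$ and steepness at least $1/10$, the interval between its cuts.

Let $B$ be the 10-neighborhood of the flags. Let $U$ be the integral of $u^+$ over the flagged unit intervals, summed over the ladders, and put

$$Z=S+U+m/b+\sum_{\text{deviant cuts}}(1+|\alpha|+|\alpha'|).$$

Then $|B|=O(Z)$.

*Structure.* At distance at least 3 from the flags, the footprints of a ladder have length $1\pm2\eta$, cover the axis, and overlap by less than $2\eta$.

No span with $X<1/2$ reaches over such a point. Indeed, if it is not flagged, it is plain and has $X>-1/10$, so its two footprints overlap too much. This proves property 2. It also shows that an interval with an endpoint in this region has length at least 1.

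Let the interval of the piece before a cut end at $z$. The points just right of $z$ lie in another interval on the same line, which must begin in $[z-2\eta,z]$. Its left endpoint starts a footprint, necessarily that of the next cut. This proves property 1, and $\alpha+\alpha'$ equals $d$ plus the overlap of the two intervals.

No third interval on this line comes within $1/2$ of $z$. Intervals on the edges differ from those on the center line by at most $\sqrt\theta$. So the two pieces alone cover the edges near $z$, which gives $\alpha_e+\alpha_e'\ge d$ for both edges.

*The bound.* Call the ends outside these hand-offs *loose*. Their cuts lie within distance 2 of $B$. Integrating $u+1$ over a neighborhood of $B$ shows that there are $O(Z)$ of them.

Price a loose end on the center line with $K=2+\delta$. Its term in Lemma 5 is

$$2\alpha+\delta(\alpha-1/2)-O(\delta^2+1/Q).$$

Take $\delta=\pm\eta/C$ with the sign of $\alpha-1/2$ if $|\alpha-1/2|>\eta$, and $\delta=0$ otherwise. This gains a constant fraction of the last sum in $Z$, and loses $O(Z/Q)$.

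The overlaps of the hand-offs avoid the flags. So by (5), the durations and the loose overhangs add up to at least $3\Lambda+U-O(m/b)$. For large $Q$, Lemma 5 now yields (4). ∎

We view the hand-offs of a ladder as the motion of a *walker*, with the abscissa as time. Each cut takes the walker to a neighboring band, where it passes through or turns.

The piece between the two cuts of a turn has an interval shorter than 3. So it stays near its midline and is a single span of width $d$, the *tip* of the turn.

For price 2 and zero forces, we call $\beta+\beta'$ the *weight* of a hand-off, and the sum $d^\circ$ of its two natural overhangs its *natural duration*. At a passage, the minimizer in (3) is $y=t+s$, with half-chords $t\pm\sqrt{t^2-t}$. This gives the following values.

| Hand-off | Weight | Natural duration |
|---|---|---|
| passage, with shifts $s,s'$ | $2(s+s')$ | $t-(s+s')/2$ |
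| turn, with $h=p+s+\theta/2$ | $4h-2$ | $3/2-h$ |

With price $2+\delta$, the term of the hand-off in (4) is

$$\text{weight}+\delta(d-d^\circ)-O(\delta^2). \tag{6}$$

## 4 Building an Overall Instance

From now on, constants may depend on $Q$.

### 4.1 The Layout

Put $t_0=1+1/Q$. Shifts are zero unless stated otherwise. We use the following bands.

- A *thick* band has $1/(2Q)\le t-1\le2/Q$ and shifts at least $-4/Q$. A turn there has weight at least $Q^{-1/2}$. The *default* band is the thick band with $t=t_0$.
- A *site* has $t=1$ and hence thickness zero.
- A *guard* is a default band next to a site, with shift $-4/Q$ towards the site and $+4/Q$ on the other side.
- A *buffer* has thickness $\omega^{3/2}$, for a tiny $\omega$. A turn there has weight at least $\omega^{3/2}$.

From the highest ladder to the lowest, we call the walkers the *top clock*, the *worker*, and the *bottom clock*. Their *territories* are the gaps $[0,n_1]$, $[n_1-1,n_2]$, and $[n_2-1,m]$. Outside its territory, a ladder has default bands. Each territory begins and ends with a site that has a guard on its inner side. The other bands of a clock are thick.

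Passes $n_1$ and $n_2$ are *shared* by the worker and a clock. A *visit* is a turn from the inside at an end site adjacent to a shared pass.

Between its end guards, the worker has an *upper corridor* of thick bands, then one *segment* for every item, and then a *lower corridor* of thick bands. The segments appear in this order: upper items, first marker, middle items, second marker, lower items. Consecutive segments are separated by *spacers* of three default bands.

A segment consists of a site, a guard, a thick band, a guard, and a site. In the first marker, the last site is replaced by a buffer followed by a *special site*, which has shift $\omega$ towards the buffer. The second marker is the mirror image.

Let $R$ be the number of bands between the corridors. For a large constant integer $A$, put

$$N=(AR)^3,\qquad \varepsilon=N^{-J-2},\qquad \zeta=\frac{\varepsilon^2}{MN^{10}},\qquad \omega=\zeta^6.$$

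Let $a_e$ be the digits of item $e$, read as an integer in base $N$. We choose the thick band of its segment so that one plus the natural durations of the three inner passages equals

$$\ell_e=1+3t_0+\varepsilon a_e.$$

### 4.2 Keeping Time

Let $\sigma_2=AR/N$ and $\sigma_1=10^4\sigma_2$. Put $\tau_j=\sigma_j^2/2$ and $c_j=\tau_jN$. Then $c_1=10^8c_2$, and $c_1$ is as small as we like for large $A$.

Fix the shared pass $n_j$ and drop the index $j$. Put

$$w=1+\frac\sigma2,\qquad \Delta=\frac{(2-\sigma)(\sigma N+4-\sigma^2)}4,\qquad \varrho=\frac{\sigma^2(N-1-\sigma)}4<\frac c2 .$$

In this pass, the midlines of the clock and the worker are placed at distance $\Delta$. The worker's end site gets shift $-\varrho$ on the inside and $+\varrho$ on the outside. This rewards visits.

Give the visits the price $2-\tau$. Give a cross span between two visits the force $(\tau,\pm\sigma)$, with the sign of its rise. Then both of its ends have $F=2-\sigma$ and half-chord $w$. Their natural vertices are at distances $y_c=(1+w^2)/2$ and $y_w=y_c-\varrho$ from the midlines of the clock and the worker, and $\beta=(2-\sigma)(y-w^2)$. Substitution gives

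$$\Delta-y_c-y_w=\sigma(N/2-2w),\qquad \sigma\Delta+\beta_c+\beta_w=0. \tag{7}$$

So the line between the two natural vertices has slope $\pm\sigma$ when the span has width

$$X^\circ=N/2-2w+(y_c+y_w)/2.$$

The natural durations $d^\circ$ of the two visits are $2w-y_c$ and $2w-y_w$. Two visits and two spans of width $X^\circ$ thus take time exactly $N$.

More generally, let each visit have a price $2-\tau+\delta$ with $|\delta|\le\zeta$. From the $\beta$ of each of its ends, set aside $-\delta d^\circ/2-O(\delta^2)$. Define the *value* of a span of the shared pass as the sum of $\tau X$, its own term in (4), and the remaining $\beta$ of its ends that belong to visits.

**Lemma 7.** *(a) For a suitable force, a cross span between two visits has value at least $\tau(X'-X^\circ)^2/(X'+C)$, where $X'=\max(X,0.12N)$.*

*(b) With force zero, a span with $k$ ends in visits of the worker has value at least $\tau X-kc-O(\tau)$.*

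*Proof.* (a) Use the force on the parabola with slope $\sigma+\xi$. By (3), $\partial\beta/\partial\xi=-y(1-\sigma/2)$ at $\xi=0$. By (7) and Taylor expansion, the value is at least

$$\xi\sigma(X^\circ-X)-\xi^2(X+C)/2.$$

Take $\xi=\sigma(X^\circ-X')/(X'+C)$. If $X<X'$, then $\xi>0$, and the bound only improves.

(b) An end in a visit has $\beta=2s-O(\tau)$, where $s$ is $0$ or $-\varrho$. ∎

### 4.3 Measuring Time

A turn at a special site is slightly too tight for its tip. This displaces its vertices, which tilts the two adjacent spans. The cost of the tilt depends on their widths.

**Lemma 8.** *Consider a turn at a special site, coming from the buffer. Suppose that the ends of its tip belong to passages of the buffer. Suppose also that its own ends lie in plain spans of widths $X_1,X_2\ge2$, whose other ends belong to passages of the site. Put*

$$\lambda=\frac{16\,\omega}{16-1/X_1-1/X_2},\qquad \varphi_i=\frac{\lambda}{4X_i}.$$

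*Give the turn the price $2+\lambda$ and the tip the force $(\lambda,0)$. Give span $i$ the force on the parabola that has $\hat\sigma=-\varphi_i$ at the turn. Compared with price 2 and zero forces, this increases (4) by*

$$\frac{8\,\omega^2}{16-1/X_1-1/X_2}+O(\omega^3).$$

*Proof.* The term $\lambda d$ of the turn cancels the term of the tip. We expand $\beta=Fh-K^2/(2F)$ up to $O(\omega^3)$, which also absorbs the thickness of the buffer. The heights of the natural vertices are given up to $O(\omega^2)$.

| End | $\beta$ | Height |
|---|---|---|
| at the buffer | $\lambda/2-\lambda^2/8$ | $1-\lambda/4$ |
| at the turn | $2\omega-\lambda/2+\varphi+\omega(\lambda/2+\varphi)-\lambda^2/8+\lambda\varphi/4$ | $1+\omega+\lambda/4-\varphi/2$ |
| at the passage | $2\omega-\varphi-\omega\varphi$ | $1+\omega+\varphi/2$ |

Together with the span, side $i$ contributes

$$4\omega+\omega\lambda/2-\lambda^2/4+\lambda\varphi_i/4-\varphi_i^2X_i/2.$$

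The terms $4\omega$ are part of the weights. Substituting $\varphi_i$ and $\lambda$ gives the claim. ∎

### 4.4 Tuning

A *cycle* of the worker leads from a top visit to a bottom visit and back. A *loop* on a segment consists of two extra traversals, with turns at its two sites. It takes natural time $2\ell_e$, plus $2+O(\omega)$ for a marker. A cycle is *legal* if the digits of its loops add up to the targets. All legal cycles have the same natural duration.

**Step 1.** Temporarily put $\omega=0$. The upper corridor gets $\lfloor0.45N\rfloor$ default bands. For each clock and for the lower corridor, choose the number of bands and a common parameter $t=t_0+O(1/N)$. We do this so that $m$ is even, and so that a round trip of either clock and a legal cycle each take natural time $N$. These are linear conditions on $t$. The lower corridor has at least $0.049N$ bands.

**Step 2.** Suppose that the first marker is looped once per cycle, always in the same half of the cycle. Then Lemma 8 applies. One of the two spans is short and corresponds to the loop; let $X_1^s$ be its natural width. The other is long and corresponds to the worker's excursion to the top. Let $X_1^*$ be its natural width when this excursion loops every upper item exactly once.

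Define $X_2^s$ and $X_2^*$ symmetrically, for the second marker and the lower items. Now restore $\omega$, and put

$$\Phi_j(X)=\frac{8\omega^2}{16-1/X_j^s-1/X},\qquad \mu_j=-\Phi_j'(X_j^*)=O(\omega^2/N^2).$$

Give shifts to the thick band of each upper segment so that a passage has weight $\mu_1\ell_e$, and adjust its $t$ to preserve $\ell_e$. Treat the lower segments in the same way with $\mu_2$. Put

$$W=16\omega+\Phi_1(X_1^*)+\Phi_2(X_2^*)+4\mu_1\sum_{\rm upper}\ell_e+4\mu_2\sum_{\rm lower}\ell_e .$$

Give one band of the upper corridor a shift such that a passage has weight $-W/2$. Apart from visits, this is the only hand-off with negative weight.

**Step 3.** Steps 1 and 2 determine the tour of Section 5 up to the parameter of the lower corridor. Correct this parameter by $O(\omega)$ so that a cycle of that tour takes time exactly $N$. Again this is a linear condition.

The distances between the midlines of the ladders vary by only $O(R)$ from pass to pass, whereas $\Delta_2\ge AR/3$. So they always exceed $10^6$. We have $m\le1.5N+O(1)$, and we can take $H=10N$. Finally, put

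$$\nu=6-\tau_1-\tau_2,\qquad \kappa=\frac{\omega^2\varepsilon^2}{N^4},\qquad \gamma=\frac{\kappa}{4MN}.$$

Choose $b$ and $\Lambda_0$ as in Lemma 4. Enlarge every band by at most $\omega^3$ on each side, to get positive thickness and rational edges. The resulting comb $P$ is a simple rectilinear polygon. Its coordinates have polynomially many bits and can be computed in polynomial time. For lower bounds we use the original bands, which lie in $P$.

## 5 Upper Bound: Running the Register

**Lemma 9.** *If $G$ has a cycle, then $P$ has a tour of length at most $D(m+b^2(\nu+\gamma/8))+O(m)$.*

*Proof.* Take the registers $x_k$ from Lemma 3. On the way down in cycle $k$, the worker loops the upper items of $x_k$, both markers, the middle items of the move to $x_{k+1}$, and the lower items of $\mathbf 1-x_{k+1}$. On the way up, it loops the lower items of $x_{k+1}$ and the upper items of $\mathbf 1-x_{k+1}$.

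Every cycle is legal, and the digit sums of each half do not depend on $k$. So the top visits and the bottom visits are both periodic, and each clock can visit halfway in between. Every excursion to the top loops each upper item once, and the same holds at the bottom for the lower items.

*The passes.* Price the visits and cross spans as in (7). Treat the markers as in Lemma 8, using the widths $X_j^s$ and $X_j^*$. Use price 2 and force zero elsewhere. Each pass is the polygonal path through its cuts and natural vertices.

Each hand-off gets the largest duration for which the two natural vertices together cover the band. The sum of two half-chords is concave in the height of the line, so it suffices to check the edges. This duration is the sum of the natural overhangs, with one exception. At a buffer next to a marker turn, the depths of the two vertices differ by $O(\omega)$, and the duration is smaller by $O(\omega^{5/2})$.

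We check that the passes move forward. Spans other than tips have width at least 2.9, which is enough. The tip at a guard has width at least 1, while its two slanted edges need only $t_0-4/Q$.

For a marker tip, the values in the proof of Lemma 8 give the width $1+\lambda/2-(\varphi_1+\varphi_2)/4-\omega$, while the slanted edges need $1-\lambda/2$. By the choice of $\lambda$, these agree up to $O(\omega^2)$. We increase $\lambda$ by $C\omega^2$ to make the difference nonnegative. The same values show that the two tilted spans have slopes of absolute value $\varphi_i+O(\omega^2)$.

*The cost.* Outside the markers, every edge has exactly the slope of the force used on it in Lemma 5, and this force lies on the parabola. The contacts are the natural vertices. So all inequalities in that proof are tight, with $S=0$. At the markers, they are tight up to $O(\omega^{5/2})$ per cycle.

The hand-offs therefore contribute $6N$ per cycle. By (7), shared pass $n_j$ contributes a further $-\tau_jN$. The weights and the gains from Lemma 8 add up to zero by the choice of $W$. So the cost per cycle is $\nu N+O(\omega^{5/2})$.

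*Coverage.* Within a territory, the intervals of consecutive pieces meet on every line of a band. A band outside its territory is covered by a single pass, which stays far to one side of that ladder's midline. Pass $i$ covers strip $i$, since $|y|\le H-1$.

Move every natural vertex away from its midline by $10\omega^3$. This accounts for the enlarged bands and for the $O(b^2)$ difference between (1) and the true disk. It costs $O(\omega^3)$ per unit length.

In the original coordinates, the length of a pass is at most its horizontal extent plus $b^3$ times its cost. Since $m$ is even, an additional length of $O(m)$ joins the passes into a serpentine that returns along the spine. ∎

## 6 Lower Bound: Charging Defects

**Lemma 10.** *If $G$ has no cycle, then any passes as in Lemma 4 have cost $E\ge(\nu+\gamma)\Lambda-O(m/b)$.*

*Proof.* The widths of the spans of a pass add up to at most $\Lambda+O(1/b)$. So we may add $\tau_j\Lambda$ to the left side of (4), and $\tau_jX$ for each span of pass $n_j$ to the right side. The tip of a visit then cancels the term $-\tau_jd$ of the visit. Negative widths are paid for by $S$.

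Thus, up to $O(m/b)$, the quantity $E-\nu\Lambda$ is at least the sum of the following terms:

- $c_0|B|$;
- the term (6) for each hand-off, without the weight in the case of a visit;
- the values of the spans that have an end in a visit.

We take $\delta=\pm\zeta/C$, with the sign of $d-d^\circ$, if $|d-d^\circ|>\zeta$. Otherwise we take $\delta=0$. There are three kinds of *defects*:

1. a component of $B$, or a turn at a thick band;
2. a hand-off with $|d-d^\circ|>\zeta$;
3. a span between two visits that is plain, or is cross with $|X-X^\circ|>\zeta$.

**Step 1: All negative values can be paid, leaving at least $\zeta^3$ for each defect.**

A defect of the second kind gains $\zeta^2/C$ by (6). One of the first kind gains a constant, which is much larger than $c_1$.

Between defects of the first kind, two visits of the same site are at least $0.09N$ apart, since the walker must cross a corridor or its whole territory twice. So each such defect has only $O(1)$ visits within distance $10N$, and it pays for their spans.

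Now consider the remaining spans. Around them, each walker stays in its territory, since otherwise it would turn at a thick band within $m$ steps, forward or backward in time. Each clock visits at intervals between $0.99N$ and $1.002N$. In a shared pass, every span other than a tip lies between two visits.

By Lemma 7, a cross span has nonnegative value, and has value at least $2\zeta^3$ if it is a defect. A plain span between two clock visits has value at least $0.9c_j$. It remains to pay for plain spans between two visits of the worker. There are two cases.

*The width is at least $0.89N$.* Then the value is at least $-1.12c_j$. The same clock period contains no other such span. It contains two cross spans of width at most $0.12N$, each of value at least $1.19c_j$. Half of their values suffices.

*The width is less than $0.89N$.* As the upper corridor is long, this happens only at the bottom, with no top visit between the two visits. The surrounding top visits are then at least $1.09N$ apart, because the worker crosses the upper corridor twice and the lower one four times.

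So within distance $3N$, pass $n_1$ has a plain span between clock visits or a cross span of width at least $0.54N$. Either has value at least $10^{-3}c_1$. It is charged by at most 100 bottom spans, each of which needs at most $3c_2=3\cdot10^{-8}c_1$. This completes Step 1.

**Step 2: Away from defects, all cycles meet the targets.**

Remove $B$, everything within distance $10N$ of a defect, and the incomplete cycles of the worker at the ends of the remaining intervals. The removed set has measure at most $|B|$ plus $O(N)$ per defect. Its hand-offs have total weight at least $-O(W)$ per unit length. Since $N(W+\gamma)\ll\zeta^3$, the term $c_0|B|$ and the defects pay for these weights, and for $\gamma$ per unit length.

Consider a remaining interval. On each side, consecutive visits of the worker are $N\pm4\zeta$ apart. Hence top and bottom visits alternate, and the duration of the way down changes by $O(\zeta)$ from one cycle to the next.

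Each half of a cycle crosses each corridor once. Between the corridors, the sites and buffers delimit *stretches*. These are the spacers, one stretch for each item, and the two *stubs* between a buffer and its special site. In each half, every stretch is traversed an odd number of times. Let $y_e$, $y_{\rm sp}$, and $y_{\rm st}$ count the extra pairs of traversals in a cycle for item $e$, for all spacers, and for both stubs.

Up to $O(N\zeta)$, the duration of the cycle is a constant plus

$$2\Big((1+3t_0)\big(\textstyle\sum y_e+y_{\rm sp}\big)+y_{\rm st}+\varepsilon\sum y_ea_e\Big).$$

This must agree with a legal cycle. Inside the parentheses, the last term is an integer multiple of $\varepsilon$ below $1/N$, and the others are multiples of $1/Q$. So $\sum y_ea_e$ has exactly its legal value.

There are fewer than $N$ loops, so there are no carries, and all digits meet their targets. The count digit then gives $(1+3t_0)y_{\rm sp}+y_{\rm st}=2$. Hence $y_{\rm sp}=0$ and $y_{\rm st}=2$.

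The same argument shows that the digit sums of the way down are equal in consecutive cycles. In particular, each marker is looped once per cycle, always in the same half.

**Step 3: One of every $M$ consecutive cycles is expensive.**

In each cycle the stubs are traversed eight times, so the shifts of the special sites contribute exactly $16\omega$. The two passages of negative weight contribute $-W$. A turn at a buffer contributes at least $\omega^{3/2}$. This far exceeds $\kappa$ and the remaining part of $W$, which is $O(\omega^2)$, for this cycle and its neighbors.

Without turns at buffers, each marker loop extends to its special site, and we apply Lemma 8. Consider an excursion to the top, and let $X$ be the width of its long span. If it loops the upper item $e$ exactly $z_e$ times, then

$$X-X_1^*=2\sum_{\rm upper}(z_e-1)\ell_e+O(N\zeta).$$

The gain from Lemma 8 and the weights of the upper segments add up to

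$$\Phi_1(X)+\mu_1(X-X_1^*)+4\mu_1\sum_{\rm upper}\ell_e-O(\zeta\omega^2).$$

The sum of the first two terms is minimal at $X_1^*$, and $\Phi_1''\ge\omega^2/(128N^3)$ for $X\le2N$. If some $z_e\ne1$, then $|X-X_1^*|\ge\varepsilon$, and this sum exceeds $\Phi_1(X_1^*)$ by at least $2\kappa$. The same holds for excursions to the bottom.

Assign to each cycle its excursion to the bottom and the following excursion to the top. By the choice of $W$, each cycle contributes at least $-O(\zeta\omega^2)$. It contributes at least $\kappa$ unless it has no turn at a buffer and both excursions loop each of their items exactly once.

Suppose that $M$ consecutive cycles all contribute less than $\kappa$. Let $x_k$ be the multiplicity vector of the upper items on the way down in cycle $k$. Then the way up loops $\mathbf 1-x_{k+1}$, so these vectors are registers. The lower items add $\mathbf 1$ to the register digits. As the targets are met, the middle items describe a move, and their register digits are

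$$3\cdot\mathbf 1-\mathbf 1-x_k-(\mathbf 1-x_{k+1})=\mathbf 1+x_{k+1}-x_k .$$

So $x_{k+1}-x_k$ is a move for every $k$, which contradicts Lemma 3.

Since $M\zeta\omega^2\ll\kappa$, an interval with $k$ cycles contributes at least $k\kappa/(2M)-\kappa$. This is at least $\gamma$ times its length, minus $\kappa$. An adjacent defect pays for the last term. ∎

*Proof of Theorem 1.* Let $D$ be the least multiple of $\Lambda_0$ above $Cm/(\gamma b^2)$, and put

$$L=D\big(m+b^2(\nu+\gamma/4)\big).$$

Both $P$ and $L$ can be computed from $G$ in polynomial time. If $G$ has a cycle, Lemma 9 gives a tour of length at most $L$.

Suppose that $G$ has no cycle and that some tour has length at most $L+1\le D(m+b^2(\nu+\gamma/2))$. Then Lemma 4 gives passes of cost at most $(\nu+3\gamma/4)\Lambda$. By the choice of $\Lambda_0$, the error $O(m/b)$ in Lemma 10 is less than $\gamma\Lambda/4$. This is a contradiction. ∎

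## 7 Conclusion

We have shown that the Lawn Mowing Problem is PSPACE-hard for simple rectilinear polygons. So it is ∃ℝ-hard, but not ∃ℝ-complete unless ∃ℝ = PSPACE. The hardness comes from the length of the tour and its fine structure, and it survives an additive error. In particular, no family of efficiently checkable lower-bound certificates of polynomial size can always come within $1/2$ of the optimum, unless NP = PSPACE.

Several questions remain. We have not proved a matching upper bound, and lawns that are large in both directions may be harder still. Our tours are exponentially long, so we leave open the complexity of instances whose optimal tours have polynomially many vertices. Finally, our relative gap is exponentially small, and our bands are exponentially thin. It would be interesting to know whether the problem remains PSPACE-hard for polyominoes with a cutter of unit diameter.
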